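\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\an}{\mathrm{an}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the radiality of definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J. Welliaveetil proved that a closed path connected definable subset of the Berkovich analytification of a smooth projective curve is piecewise affine radial. In this article we give a short proof of this theorem. We use the charts of a semistable model to show that the paths leaving the skeleton at unit speed form a definable family. Radiality then follows from quantifier elimination.
\end{abstract}

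\maketitle
\tableofcontents

\section{Introduction}

Much of the geometry of a non-Archimedean curve can be read off from a finite graph. Let $k$ be an algebraically closed field, complete for a non-trivial real valuation $\val=-\log|\cdot|$, and let $C$ be a smooth projective connected $k$-curve. Let $V\subset C^{\an}$ be a finite set of points of type I or II, at least one of type II, whose complement is a disjoint union of open disks and finitely many open annuli or punctured disks. The union $\Sigma$ of $V$ and the central intervals of these annuli and punctured disks is a finite graph, called a \emph{skeleton}.

Each connected component $B$ of $C^{\an}\smallsetminus\Sigma$ has a \emph{coordinate} $T$, by which we mean an isomorphism onto the open unit disk. The retraction $\tau_\Sigma:C^{\an}\to\Sigma$ sends $B$ to its unique boundary point. The length of the path from $x\in B$ to $\tau_\Sigma(x)$ is
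\begin{equation}\label{radius}
r_\Sigma(x):=\sup_{c\in k}\ \val (T-c)(x)\in(0,\infty].
\end{equation}
On $\Sigma$ itself one puts $r_\Sigma:=\infty$ at the points of type I and $r_\Sigma:=0$ elsewhere. In \cite{Tem}, M. Temkin showed that the multiplicity loci of a finite morphism of curves have the following shape.

\begin{defi}
A set $X\subset C^{\an}$ is \emph{piecewise affine radial} if
\[
X=\{x\in C^{\an}\mid r_\Sigma(x)\le p(\tau_\Sigma(x))\}
\]
for some skeleton $\Sigma$ and some piecewise affine function $p:\Sigma\to\R_\infty:=\R\cup\{\infty\}$.\footnote{That is, $\Sigma$ is a finite union of points and open segments on each of which $p$ is affine or identically $\infty$. As in \cite{W}, $p$ may jump. It has to do so when $X$ is a closed disk.}
\end{defi}

\subsection{Radiality of definable sets}

Let $\widehat C$ be the space of stably dominated types on $C$, introduced by Hrushovski and Loeser in \cite{HL}. It is a $k$-definable set in the theory ACVF. Let $K=k^{max}$ be a maximally complete algebraically closed extension of $k$ with value group $\R$. Then $\widehat C(K)$ is identified with $C_K^{\an}$, and we write $\pi:C_K^{\an}\to C^{\an}$ for the projection.

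\begin{defi}[\cite{W}]
A \emph{$k$-definable} subset of $C^{\an}$ is a set $X=\pi(Y(K))$ with $Y\subset\widehat C$ a $k$-definable set. The terms \emph{closed} and \emph{path connected}, applied to $X$, refer to the corresponding properties of $Y$.
\end{defi}

Our goal is a short proof of the main theorem of \cite{W}.

\begin{thm}[Welliaveetil]\label{main}
If $X\subset C^{\an}$ is $k$-definable, closed and path connected, then $X$ is piecewise affine radial.
\end{thm}

\subsection{Paths of unit speed}

Let $\Sigma_0$ be the skeleton of a semistable model. For $a\in C(K)$, let $l_a(t)$ be the point at distance $t$ from $\Sigma_0$ on the path towards $a$. The model has finitely many charts of the form $zw=\varpi$. In such a chart, $l_a(t)$ is the supremum seminorm of the disk around $a$ given by $\val(z/z(a)-1)>t$. Hence the condition $l_a(t)\in Y$ is definable in $(a,t)$. By quantifier elimination, it is a semilinear condition on $t$ and on the valuations at $a$ of finitely many rational functions. We add the zeros and poles of these functions to the skeleton, and the theorem follows.

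We know of two earlier proofs. The idea of pulling $Y$ back along a family of paths and then enlarging the skeleton comes from the first of them \cite{W}. There the paths are lifted through a finite morphism $C\to\mathbb P^1$, so their speed varies with the ramification of that morphism. To convert time into distance, Welliaveetil introduces a backward branching index, compares it with the profile functions of the morphism, and reproves Temkin's theorem. Our paths have unit speed, and none of these steps is needed.

The second approach is due to Cubides Kovacsics and Poineau \cite{CP}. They also start from semistable reduction. They build a definable set in bijection with the points of type I and II, classify its definable subsets, and compare it with $\widehat C$. Their results need no connectedness hypothesis, so the statement of Theorem \ref{structure} below is essentially theirs. We replace the bijection by the surjection $(a,t)\mapsto l_a(t)$. Its source involves only the valued field and the value group, so there is no new space to construct or compare, and quantifier elimination already describes the definable subsets.

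The tools are all known. The paths $l_a$ are the trajectories of Berkovich's retraction, which is constructed from \'etale charts in \cite{Ber}. The uniformization of all the disks outside a skeleton by finitely many functions appears in various forms in \cite{PP}, \cite{CP} and, over arbitrary valued fields, \cite{DL}. Our contribution is the short route from these tools to Theorem \ref{main}. We use no result of \cite{W}, \cite{CP}, \cite{DL} or \cite{Tem}. We do not treat the separate theorem of \cite{W} on families of morphisms.

\subsection{Notation}

We write $k^\circ$ and $K^\circ$ for the valuation rings, and $\zeta_{b,\rho}$ for the point of the line given by the closed disk of centre $b$ and radius $\rho$. Edges of skeleta are parametrized by length from a vertex of type II. Affine functions have rational slopes and constant term in $\val(k^*)$. A subset of $\R^m$ is \emph{semilinear} if it is given by a finite Boolean combination of affine inequalities. A subset of $\R^m\times\R_\infty$ is semilinear if its traces on $\R^{m+1}$ and $\R^m\times\{\infty\}$ are.

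\section{Skeleta of $C^{\an}$}

\subsection{Distance to a skeleton}

We use the following standard properties of a skeleton $\Sigma$. The first three hold over $K$ as well as over $k$ (cf. \cite[\S\S 2--3]{BPR}, and \cite[\S 2]{PP} for the last).

\begin{itemize}
\item[(S1)] Every point of type II of $\Sigma$ is the boundary point of infinitely many components of $C^{\an}\smallsetminus\Sigma$. In each such disk, $\zeta_{0,\rho}$ tends to the boundary point as $\rho\to1$.
\item[(S2)] Adding to $\Sigma$ the paths which join it to finitely many points of $C(k)$ gives a skeleton.
\item[(S3)] If $\Sigma$ contains the zeros and poles of $f\in k(C)^*$, then $\val f$ is constant on the fibres of $\tau_\Sigma$ and affine on every open edge.
\item[(S4)] Extension of scalars gives a skeleton $\Sigma_K$ of $C_K^{\an}$, which $\pi$ maps isometrically onto $\Sigma$, and $\tau_\Sigma\circ\pi=\pi\circ\tau_{\Sigma_K}$. If $B$ is a component of $C^{\an}\smallsetminus\Sigma$, then $\pi^{-1}(B)=B_K$ is a component of $C_K^{\an}\smallsetminus\Sigma_K$. Extension of scalars commutes with (S2) and with forming the skeleton of a semistable model.
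\end{itemize}

We identify the graphs $\Sigma_K$ and $\Sigma$. By the choice of $K$, every point of $C_K^{\an}$ is of type I or II. Thus every point of a disk over $K$ has the form $\zeta_{b,\rho}$.

\begin{lem}\label{descent}
For every $x\in C^{\an}$, we have $r_\Sigma(x)=\min\{r_{\Sigma_K}(y)\mid \pi(y)=x\}$.
\end{lem}

\begin{proof}
A point of type I has a single preimage, which is of type I. For any other point of $\Sigma$, its copy in $\Sigma_K$ gives the minimum $0$.

Suppose now that $x$ lies in a component $B$ with coordinate $T$. If $\pi(y)=x$, then $r_{\Sigma_K}(y)\ge r_\Sigma(x)$ by \eqref{radius}. Choose one preimage $\zeta_{b,\rho}\in B_K$ of $x$, and put $\rho':=e^{-r_\Sigma(x)}\ge\rho$. For every $c\in k$ we have $|(T-c)(x)|=\max(|b-c|,\rho)$, and this number is at least $\rho'$ by \eqref{radius}. It therefore equals $\max(|b-c|,\rho')$. These numbers determine $x$, so $\zeta_{b,\rho'}$ is also a preimage of $x$. It gives the minimum.
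\end{proof}

\subsection{Coordinates on the disks}

We recall two classical results.

\begin{itemize}
\item[(M1)] \emph{Semistable reduction} (\cite[Theorem 7.1]{BL}, in the form of \cite[\S 4, Corollary 4.4]{BPR}). The curve $C$ has a proper semistable $k^\circ$-model $\mathcal C$ whose formal completion admits, Zariski locally, an \'etale morphism to $\operatorname{Spf}k^\circ\langle z,w\rangle/(zw-\varpi)$ for some non-zero $\varpi\in k^\circ$. The points which reduce to generic points of the special fibre are the vertices of a skeleton $\Sigma_0$. The components of the complement of these vertices are the formal fibres of the closed points.
\item[(M2)] An \'etale morphism of admissible formal $K^\circ$-schemes maps the formal fibre of a closed point isomorphically onto that of its image (\cite[Lemma 4.4]{Ber}, \cite[Proposition 2.9]{Gub}).
\end{itemize}

We fix $\mathcal C$ and $\Sigma_0$. For $a\in C(K)$, let $B_a$ be the component of $C_K^{\an}\smallsetminus\Sigma_{0,K}$ which contains $a$.

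\begin{lem}\label{charts}
There are finitely many affine open sets $O\subset C$, each with a closed embedding $(\xi_1,\dots,\xi_n):O\to\mathbb A^n_k$ and a function $z\in k[O]$, such that the following hold.
\begin{enumerate}
\item The sets $O^\circ:=\{a\in O(K)\mid |\xi_i(a)|\le1\text{ for all }i\}$ cover $C(K)$.
\item If $a\in O^\circ$, then $z(a)\neq0$, the function $T_a:=z/z(a)-1$ is a coordinate on $B_a$, and $B_a$ is the subset of $O_K^{\an}$ given by
\[
|\xi_1-\xi_1(a)|<1,\ \dots,\ |\xi_n-\xi_n(a)|<1,\quad |T_a|<1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Cover the special fibre by finitely many affine open sets $\operatorname{Spec}A\subset\mathcal C$ whose completions $\operatorname{Spf}A^\wedge$ admit \'etale morphisms $(z,w)$ as in (M1).

We may assume that $z\in A$. Indeed, let $c\in k$ with $0<|c|<1$. By density, $z+c\varpi h\in A$ for some $h\in A^\wedge$. This element is $zu$, where $u:=1+cwh$ is a unit. The morphism $(zu,w/u)$ agrees with $(z,w)$ on the special fibre, so it is \'etale by the fibrewise criterion \cite[17.8.2]{EGA}.

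Let $O$ be the generic fibre of $\operatorname{Spec}A$, and let $\xi_1,\dots,\xi_n$ generate the $k^\circ$-algebra $A$. Assertion (1) holds because $\mathcal C$ is proper.

For $a\in O^\circ$, the inequalities $|\xi_i-\xi_i(a)|<1$ define the formal fibre containing $a$. By (M2), $z$ maps it isomorphically onto a formal fibre of the closed annulus $|\varpi|\le|z|\le1$. If $|z(a)|$ is $1$ or $|\varpi|$, the latter fibre is the disk $|z-z(a)|<|z(a)|$. Otherwise it is the open annulus $|\varpi|<|z|<1$, and once the central interval is removed, the component containing $z(a)$ is again the disk $|z-z(a)|<|z(a)|$. In both cases this disk corresponds to $B_a$, which proves (2).
\end{proof}

\section{Definable subsets of $\widehat C$}

\subsection{Definable sets}

Let $\mathbb U\supset K$ be a large saturated model of ACVF. We use quantifier elimination for the valued field and the value group \cite[Theorem 2.1.1]{HHM}. It says that a $k$-formula in field variables $\xi$ and value group variables $t$ is equivalent to a Boolean combination of equations $F(\xi)=0$ and of linear inequalities with integer coefficients in $t$ and in terms $\val F(\xi)$, where $F\in k[\xi]$. If there are no variables $t$, inequalities $\val F\ge\val G$ suffice. In particular, $K$ is an elementary substructure of $\mathbb U$.

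From \cite{HL} we need only the description of $\widehat C$ on which the statement of Theorem \ref{main} rests.

\begin{itemize}
\item[(H1)] \emph{Definable structure} (\cite[\S 2.5, \S 3.1]{HL}, see also \cite[\S 4]{CY}). Let $\phi(\xi,u)$ be a $k$-formula, with $\xi$ ranging over $C$ and $u$ a tuple of field variables. There is a $k$-formula $\theta_\phi(u,e)$ such that each $q\in\widehat C$ has a unique parameter $e_\phi(q)$ satisfying
\[
\phi(\xi,u)\in q\iff\theta_\phi(u,e_\phi(q))\qquad\text{for all }u.
\]
The maps $e_\phi$ are the coordinates of $\widehat C$, and a $k$-definable subset is given by a $k$-formula in finitely many of them. Since $C$ is a curve, $\widehat C$ is itself definable \cite[Theorem 7.1.1]{HL}.
\item[(H2)] \emph{Topology} (\cite[Chapter 3]{HL}). The basic open sets over a model are the finite intersections of sets $\{q\in\widehat O\mid\val F(q)<\val G(q)\}$. Here $O\subset C$ is affine open, and $F,G$ are regular functions on $O$ with coefficients in the model.
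\item[(H3)] \emph{Comparison} (\cite[Lemma 14.1.1]{HL}). There is a homeomorphism $\widehat C(K)\simeq C_K^{\an}$. For $F,G\in K[O]$, the type corresponding to $y\in O_K^{\an}$ lies on $O$, and contains the formula $\val F\ge\val G$ if and only if $\val F(y)\ge\val G(y)$.
\end{itemize}

We first translate the hypotheses of the theorem into ordinary topology.

\begin{lem}\label{transfer}
If $Y\subset\widehat C$ is $k$-definable, closed and definably path connected, then $Y(K)$ is a closed connected subset of $C_K^{\an}$.
\end{lem}

\begin{proof}
Let $y\in\widehat C(K)\smallsetminus Y$. Some basic open set over $\mathbb U$ contains $y$ and misses $Y$. This is a first order condition over $K$ on the coefficients which define the open set, so it can be met in $K$. Hence $Y(K)$ is closed, and thus compact.

Suppose that $Y(K)$ is partitioned into two non-empty open subsets. Both are compact, so they are the traces of finite unions $W_1$ and $W_2$ of basic open sets over $K$. The statement that $Y\cap W_1$ and $Y\cap W_2$ partition $Y$ is first order, so it holds in $\mathbb U$. Since intervals are definably connected, no definable path in $Y$ joins the two parts. This is a contradiction.
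\end{proof}

\subsection{Paths on $\widehat C$}

Let $a\in C(K)$ and choose a coordinate on $B_a$ which vanishes at $a$. We define $l_a:[0,\infty]\to C_K^{\an}$ by
\[
l_a(0):=\tau_{\Sigma_{0,K}}(a),\qquad l_a(t):=\zeta_{0,e^{-t}}\in B_a\quad(t>0).
\]
This is the path from $\Sigma_0$ to $a$ parametrized by length, so it does not depend on the coordinate. It is continuous by (S1).

\begin{prop}\label{paths}
Let $Y\subset\widehat C$ be $k$-definable. Then the set
\[
E:=\{(a,t)\in C(K)\times[0,\infty]\mid l_a(t)\in Y(K)\}
\]
is $k$-definable in the valued field $K$.
\end{prop}

\begin{proof}
It suffices to let $a$ range over one of the $k$-definable sets $O^\circ$ of Lemma \ref{charts}. The path $l_a$ lies in the closure of $B_a$, and hence in the compact subset of $O_K^{\an}$ where all $|\xi_i|\le1$. By Lemma \ref{charts}(2), the sets
\[
D(a,t):=\{a\}\cup\{b\in B_a(K)\mid\val T_a(b)>t\}
\]
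form a $k$-definable family. For every $F\in K[O]$ we have
\begin{equation}\label{sup}
\val F(l_a(t))=\inf\{\val F(b)\mid b\in D(a,t)\}.
\end{equation}
Indeed, this is trivial for $t=\infty$. For $0<t<\infty$, it is the equality between the Gauss norm of a power series in $T_a$ and its supremum on the disk of radius $e^{-t}$. The case $t=0$ follows by letting $t$ tend to $0$.

Let $\phi(\xi,u)$ be a formula as in (H1). On $O$ it is a Boolean combination of inequalities $\val F(\xi,u)\ge\val G(\xi,u)$, where $F,G$ are polynomials over $k$. An infimum is defined by a first order formula. So (H3) and \eqref{sup} show that the condition $\phi(\xi,u)\in l_a(t)$ is expressed in $K$ by a $k$-formula $\psi(a,t,u)$. Then $e_\phi(l_a(t))$ is the unique $e$ such that
\[
K\models\forall u\ \bigl(\theta_\phi(u,e)\leftrightarrow\psi(a,t,u)\bigr).
\]
Thus every coordinate of $l_a(t)$ is a $k$-definable function of $(a,t)$. Substituting these functions in a formula for $Y$ gives a formula for $E$.
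\end{proof}

\subsection{Radiality}

\begin{thm}\label{structure}
Let $Y\subset\widehat C$ be $k$-definable. There exist a skeleton $\Sigma$ of $C^{\an}$ and sets $J_\gamma\subset[0,\infty]$, indexed by $\gamma\in\Sigma$, with the following properties.
\begin{enumerate}
\item A point $y\in C_K^{\an}$ with $\tau_{\Sigma_K}(y)=\gamma$ lies in $Y(K)$ if and only if $r_{\Sigma_K}(y)\in J_\gamma$.
\item For every open edge $I$ of $\Sigma$, the set $\{(\gamma,s)\mid\gamma\in I,\ s\in J_\gamma\}$ is semilinear.
\end{enumerate}
\end{thm}

\begin{proof}
We apply quantifier elimination to the set $E$ of Proposition \ref{paths}, over an affine open subset of $C$. This gives functions $f_1,\dots,f_m\in k(C)^*$, a finite set $Z\subset C(k)$ containing their zeros and poles, and a semilinear set $P\subset\R^m\times\R_\infty$, such that for $a\in C(K)\smallsetminus Z$ and $t\in[0,\infty]$,
\begin{equation}\label{qe}
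l_a(t)\in Y(K)\iff(\val f_1(a),\dots,\val f_m(a),t)\in P.
\end{equation}
Let $\Sigma$ be the skeleton obtained by joining the points of $Z$ to $\Sigma_0$. For $\gamma\in\Sigma\smallsetminus Z$, put
\[
J_\gamma:=\{s\in[0,\infty]\mid(\val f_1(\gamma),\dots,\val f_m(\gamma),\,r_{\Sigma_0}(\gamma)+s)\in P\}.
\]
A point $\gamma\in Z$ is the only point retracting to $\gamma$. There we put $J_\gamma:=[0,\infty]$ if $\gamma\in Y$, and $J_\gamma:=\emptyset$ otherwise.

Let $y\in C_K^{\an}$ retract to $\gamma\in\Sigma\smallsetminus Z$. By (S1), and since all points over $K$ are of type I or II, $y$ lies on the path from $\gamma$ to some $a\in C(K)\smallsetminus Z$ which retracts to $\gamma$. This path is a final segment of $l_a$, because $\Sigma\supset\Sigma_0$. Hence
\[
y=l_a\bigl(r_{\Sigma_0}(\gamma)+r_{\Sigma_K}(y)\bigr).
\]
By (S3) we have $\val f_i(a)=\val f_i(\gamma)$, so (1) follows from \eqref{qe}.

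On each open edge of $\Sigma$, the functions $\val f_i$ are affine by (S3), and $r_{\Sigma_0}$ is either zero or affine of slope $\pm1$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X=\pi(Y(K))$ with $Y$ closed, path connected and $k$-definable. By Lemma \ref{transfer}, $Y(K)$ is closed and connected. These are the only topological properties that we use. Let $\Sigma$ and $J_\gamma$ be as constructed in Theorem \ref{structure}.

We claim that every non-empty $J_\gamma$ is an interval $[0,p(\gamma)]$. This holds by construction if $\gamma$ is of type I, so suppose that it is not. By (S1), there are two distinct components $B$ and $B'$ of $C_K^{\an}\smallsetminus\Sigma_K$ with boundary point $\gamma$. Choose a coordinate $T$ on $B$. Put $y_0:=\gamma$, and $y_s:=\zeta_{0,e^{-s}}\in B$ for $s\in(0,\infty]$. Then $J_\gamma=\{s\mid y_s\in Y(K)\}$, and this set is closed because $s\mapsto y_s$ is continuous.

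Let $s\in J_\gamma$ and $0\le s'<s$. The set $Y(K)$ meets the open disk $\{\val T>s'\}\subset B$ at $y_s$. It also meets $B'$, by Theorem \ref{structure}(1). Being connected, it contains the unique boundary point $y_{s'}$ of that disk. Hence $s'\in J_\gamma$, and the claim is proved.

Where $J_\gamma$ is empty, let $p(\gamma)$ be a fixed negative element of $\val(k^*)$. The upper boundary of a semilinear subset of the plane is piecewise affine, so $p:\Sigma\to\R_\infty$ is piecewise affine by Theorem \ref{structure}(2).

Finally, let $x\in C^{\an}$ and $\gamma:=\tau_\Sigma(x)$. Every preimage of $x$ retracts to $\gamma$, by (S4). Thus $x\in X$ if and only if some preimage $y$ satisfies $r_{\Sigma_K}(y)\le p(\gamma)$. By Lemma \ref{descent}, this holds if and only if $r_\Sigma(x)\le p(\gamma)$.
\end{proof}

\end{document}
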